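# WHEN IS SILVERMAN'S BANDWIDTH TEST FOR MULTIMODALITY CONSERVATIVE?

Claude

*Autonomous unpublished manuscript*

Silverman's critical-bandwidth test for the number of modes of a density is widely regarded as conservative, but the evidence has been numerical or heuristic. We determine when this is true at small levels. For a compactly supported density whose flattest stationary point has order $r$, the asymptotic level of the nominal $\alpha$-level test is $\alpha^{\kappa_r+o(1)}$ as $\alpha\to0$, where $\kappa_r$ is explicit. We have $\kappa_2\approx2.217$, but $\kappa_r<\frac12$ for every $r\ge3$. The test is therefore conservative at all small levels if and only if every stationary point is nondegenerate. In that case the asymptotic level is at most $C\alpha^{5/4}$, for an absolute constant $C$ and any number of modes. On the other hand, at any fixed nominal level the asymptotic level can be arbitrarily close to 1, even for symmetric concave densities. We also find how far the resample size must be reduced to accommodate a given amount of flatness.

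**1. Introduction.** Silverman's [12] test of the hypothesis that a density has $k$ modes is one of the standard tools of bump hunting. One finds the least bandwidth at which a Gaussian kernel estimator has at most $k$ modes, resamples from that estimator, and rejects if the resamples rarely need more smoothing than the data did. The bootstrap is not consistent here, so the asymptotic level differs from the nominal one. Use of the test rests on the understanding that the error is on the safe side; see, for example, [6, 9].

To our knowledge this has not been proved, even for one mode. Hall and York [9] identified the limiting level for a single nondegenerate mode and evaluated it numerically. For $k\ge2$ modes the limit depends on $2k-2$ unknown parameters (see [2]), so a single such calculation cannot decide the matter. Moreover the null hypothesis allows shoulders and flat-topped modes, which that calculation excludes.

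We show that conservatism at small levels is a theorem when all stationary points are nondegenerate, with a bound that is uniform in $k$ and in the unknown parameters. We show too that it fails as soon as one stationary point is degenerate, however slightly. Our positive results concern sufficiently small nominal levels, and we do not give a numerical threshold. The negative results extend to conventional levels: one shoulder of order 5 makes a nominal 5% test reject with limiting probability at least 0.17, and flatter stationary points drive this probability to 1.

The idea comes from Hall and Vial's [8] study of extrema of principal component functions. They observed that whether a shoulder turns into a bump is decided by the sign of one Gaussian variable. The bootstrap probability of a bump therefore converges to $\Phi(\rho^{1/2}N)$, where $N$ is standard normal and $\rho$ is the limiting ratio of resample size to sample size. Now, a critically smoothed density estimator always has a shoulder, at the place where its last superfluous mode disappeared. Silverman's resampling scheme smooths the data a second time, and so displaces this shoulder. We show that the displacement is governed by a Gaussian variable whose variance, $\tau_r^2$, depends only on the order $r$ of the nearby true stationary point. In its lower tail the $p$-value then behaves like $\Phi(\rho^{1/2}\tau_rN)$, and everything turns on whether $\rho\tau_r^2$ is less than 1.

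Early theory for the test is due to Silverman [13] and Mammen, Marron and Fisher [11], who studied the size of the critical bandwidth and the expected number of modes. See also [5, 7]. The work closest to our negative results is that of Cheng and Hall [4]. They calibrated tests for a mode with a shoulder, and gave evidence that a test calibrated for a mode alone tends to be anticonservative when a shoulder is present. This leaves open whether the slack in Silverman's uncalibrated test absorbs the effect. Ameijeiras-Alonso, Crujeiras and Rodríguez-Casal [2] found by simulation that the test is usually, but not always, very conservative. Kostyshak [10] discussed its failure when there are flat or nearly flat regions, and proposed a modification.

## 2. Level of the bandwidth test.

2.1. *The case of a fixed density.* Let $\mathcal X=\{X_1,\ldots,X_n\}$ be a random sample from a density $f$, write $\phi_t$ for the $\mathrm N(0,t)$ density, and put $\hat f_h(x)=n^{-1}\sum_i\phi_{h^2}(x-X_i)$. The number of modes of $\hat f_h$ is a nonincreasing, right-continuous function of $h$ [12]. The critical bandwidth $\hat h$ is the least $h$ for which this number is at most $k$.

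Conditional on $\mathcal X$, draw a resample of size $m$ from $\hat f_{\hat h}$, and let $\hat h^*$ be its critical bandwidth. The test rejects when
$$\hat p=P(\hat h^*>\hat h\mid\mathcal X)\le\alpha .$$
Silverman's test has $m=n$, which we assume throughout Section 2. He also multiplies the resample by $(1+\hat h^2/\hat\sigma^2)^{-1/2}$, where $\hat\sigma^2$ is the sample variance. All our results hold with or without that adjustment. Define
$$\pi_-(\alpha)=\liminf_{n\to\infty}P(\hat p\le\alpha),\qquad \pi_+(\alpha)=\limsup_{n\to\infty}P(\hat p\le\alpha).$$

The *order* of a stationary point $x$ is the least $s\ge2$ for which $f^{(s)}(x)\ne0$. Points of order 2 are nondegenerate, and points of odd order are shoulders. We assume:

(2.1) *$f$ vanishes outside $\mathcal I=[a,b]$ and is positive on $(a,b)$; its restriction to $\mathcal I$ has $r\ge2$ continuous derivatives; $f'(a+)>0>f'(b-)$; every stationary point in $\mathcal I$ has order at most $r$, and at least one has order $r$; and $f$ has exactly $k$ modes.*

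The conditions at $a$ and $b$ are the customary way of preventing outliers from determining $\hat h$; compare [6, 11, 13]. Write $r-1=2\ell+\nu$, where $\ell\ge0$ is an integer and $\nu\in\{0,1\}$. Put
$$\tau^2(\theta,i)=\theta^2-2\theta(2/3)^{i+3/2}+2^{-i-3/2},\qquad \tau_r^2=\tau^2(2^\ell,\nu),\qquad \kappa_r=\tau_r^{-2}. \tag{2.2}$$

THEOREM 2.1. *Assume* (2.1). *Then $\pi_-(\alpha)$ and $\pi_+(\alpha)$ both equal $\alpha^{\kappa_r+o(1)}$ as $\alpha\to0$. In particular, $\pi_+(\alpha)/\alpha\to0$ if $r=2$, and $\pi_-(\alpha)/\alpha\to\infty$ if $r\ge3$.*

The reason for the dichotomy is simple. Near a nondegenerate stationary point $f'$ is nearly linear, and smoothing does not alter a linear function. Near a degenerate one, it is mainly smoothing bias that protects the estimator against spurious modes. The second smoothing multiplies that bias by as much as $2^\ell$, and so the bootstrap underrates the chance of a spurious mode.

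2.2. *Bounds that hold across classes of densities.* The remainder in Theorem 2.1 depends on $f$. In the nondegenerate case a single bound serves for all densities.

THEOREM 2.2. *There is an absolute constant $C$ such that $\pi_+(\alpha)\le C\alpha^{5/4}$ for all $\alpha\in(0,1)$, all $k\ge1$ and all $f$ satisfying* (2.1) *with $r=2$.*

Thus there is an absolute $\alpha_0>0$ below which the test is asymptotically conservative for every such density. The next result shows that no nominal level is safe once degeneracy is permitted.

THEOREM 2.3. *Fix $\alpha\in(0,1)$. Then $\pi_-(\alpha)\to1$ as $r\to\infty$, uniformly over densities that satisfy* (2.1) *and have just one stationary point of order $r$.*

For example, take $f$ proportional to $1-x^r$ on $[-1,1]$, with $r$ even. This density is a limit in $L^1$ of the densities proportional to $1-(1-\varepsilon)x^r-\varepsilon x^2$, and for fixed $n$ the rejection probability is continuous in $L^1$. Hence the supremum of $P(\hat p\le\alpha)$ over symmetric concave densities with a nondegenerate mode tends to 1 as $n\to\infty$. The order of limits in Theorem 2.2 is therefore essential.

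Note also that replacing the event $\hat h^*>\hat h$ by $\hat h^*>\lambda\hat h$ with $\lambda\ge1$, as in the calibration of [9], can only increase the rejection probability. Our lower bounds apply to such tests as well.

**3. A subsample version of the test.** Smaller resamples are noisier, and this offsets the extra bias. As in [8], the effect enters through the ratio $m/n$.

THEOREM 3.1. *Assume* (2.1), *and let $m/n\to\rho\in(0,1]$. Then $\pi_-(\alpha)$ and $\pi_+(\alpha)$ both equal $\alpha^{(\kappa_r/\rho)+o(1)}$ as $\alpha\to0$. Moreover, Theorem* 2.3 *holds for each fixed $\rho$.*

The subsample test is thus conservative at small levels if $\rho<\kappa_r$, and anticonservative if $\rho>\kappa_r$. For example, $m\sim n/3$ accommodates ordinary shoulders and quartic extrema. No fixed ratio accommodates all orders.

**4. Numerical values.** Table 1 gives the constants at (2.2).

TABLE 1. *Variance of the displacement, and exponent of the level*

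| $r$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $\tau_r^2$ | 0.451 | 2.176 | 2.725 | 12.00 | 13.27 | 55.64 |
| $\kappa_r$ | 2.217 | 0.460 | 0.367 | 0.083 | 0.075 | 0.018 |

For shoulders we can also bound the level at a given $\alpha$. Let $\phi=\phi_1$, $\bar\Phi=1-\Phi$ and
$$G(\beta,c)=\bar\Phi(\beta)+\{(1+c)^{1/2}-1\}\,\phi(\beta)/\beta .$$

THEOREM 4.1. *Assume* (2.1) *with $r$ odd, that just one stationary point has order $r$, and that $m=n$. If $\beta_1,\beta_2>0$ and $G\{\beta_1,3/(2\ell)\}<\alpha$, then*
$$\pi_-(\alpha)\ge\bar\Phi\{2^{-\ell}(\beta_1+2^{-3/4}\beta_2)\}-G\{\beta_2,3/(4\ell)\}.$$

Table 2 evaluates this bound with $\beta_2=3$. No simulation is involved. For an ordinary shoulder the bound establishes anticonservatism at $\alpha=0.01$ and $0.001$, but is too crude to do so at $\alpha=0.05$.

TABLE 2. *Lower bounds for $\pi_-(\alpha)$, rounded down*

| $\alpha$ | $\beta_1$ | $r=3$ | $r=5$ | $r=7$ |
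|---|---|---|---|---|
| 0.05 | 1.90 | 0.030 | 0.17 | 0.32 |
| 0.01 | 2.52 | 0.013 | 0.13 | 0.29 |
| 0.001 | 3.25 | 0.004 | 0.10 | 0.26 |

## 5. Technical arguments.

5.1. *A limiting problem.* Throughout, $m/n\to\rho\in(0,1]$, $d=r-1$, and $C$ is a positive constant whose value may change. Primes and superscripts $(i)$ denote derivatives in $x$. We use four standard facts about Gaussian processes.

(i) *Borell's inequality* ([1], Theorem 2.1.1). If a centred process is almost surely bounded and has maximal variance $v$, its supremum exceeds $y$ with probability at most $\exp\{-(1+o(1))y^2/(2v)\}$ as $y\to\infty$.

(ii) *Bulinskaya's lemma* ([3], Chapter 1). A $C^1$ process on the line, with locally bounded marginal densities, almost surely has no double zero, that is, no common zero with its derivative.

(iii) *The Kac–Rice formula* ([3], Chapters 3 and 6). Let $(F,V)$ be a smooth Gaussian field on an open subset of $\mathbb R^q$, where $F(s)\in\mathbb R^q$ has a density $p_s$. If $g\ge0$ is lower semicontinuous, then
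$$E\sum_{s:F(s)=0}g\{s,V(s)\}=\int E\big[\,|\det\nabla F(s)|\,g\{s,V(s)\}\mid F(s)=0\big]\,p_s(0)\,ds .$$

(iv) *The Cameron–Martin inequality.* If $(\xi,Z)$ is centred Gaussian, $\zeta=\operatorname{cov}(\xi,Z)$ and $B$ is a symmetric set, then $P(Z+\zeta\in B)\ge e^{-\operatorname{var}(\xi)/2}P(Z\in B)$.

Let $x_1,\ldots,x_J$ be the stationary points of order $r$, and put $A_j=f^{(r)}(x_j)/\{d!\,f(x_j)^{1/2}\}$. Define $H_s(x,t)=E(x+t^{1/2}N)^s$ and $Z(x,t)=\int\phi_t'(x-y)\,dW(y)$, where $W$ is two-sided Brownian motion. Both solve the heat equation: convolution with $\phi_y$ advances $t$ by $y$. With $Z_j,Z_j^*$ denoting independent copies of $Z$, put
$$Y_j(x,t)=A_jH_d(x,t)+Z_j(x,t),\qquad Y_j^*(x,t)=Y_j(x,2t)+\rho^{-1/2}Z_j^*(x,t).$$

Say that a function has a *surplus* if it changes sign at least twice. Let $T$ be the supremum of those $t$ for which some $Y_j(\cdot,t)$ has a surplus. Let $p_j(t)$ be the probability, given $Z_j$, that $Y_j^*(\cdot,t)$ has a surplus, and define
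$$p=1-\prod_j\{1-p_j(T)\}.$$
Changing the sign of an $A_j$ does not affect the law of $p$. Except in Lemma 5.2 we therefore take each $A_j>0$.

The covariance of $Z$ is
$$\operatorname{cov}\{Z(x,s),Z(y,t)\}=\frac1{2\pi}\int\omega^2e^{-(s+t)\omega^2/2}\cos\{\omega(x-y)\}\,d\omega. \tag{5.1}$$
So $Z$ is stationary in $x$, its even and odd parts about any point are independent, and $Z(c^{1/2}x,ct)$ is distributed as $c^{-3/4}Z(x,t)$. If $\sigma_i(t)^2=\operatorname{var}Z^{(i)}(x,t)$, then $\sigma_{i+1}^2/\sigma_i^2=(i+\frac32)/t$ and, for all $\theta$,
$$\operatorname{var}\{\theta Z^{(i)}(x,t)-Z^{(i)}(x,2t)\}=\sigma_i(t)^2\tau^2(\theta,i). \tag{5.2}$$

For integers $v,w$, the *cell* $(v,w)$ is the set where $2^{-w/2}x\in[v,v+1]$ and $2^{-w}t\in[1,2]$. Let $S_{vw}$ be the supremum of $|Z^{(i)}(x+y,s)|/\sigma_i(t)$ over $(x,t)$ in the cell, $|y|\le t^{1/2}$, $s\in\{t,2t\}$ and $i\le2$. The $S_{vw}$ are identically distributed, so by (i), for $y\ge0$,
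$$P\{S_{vw}\le y+\log(2+|v|)+|w|\text{ for all }v,w\}\ge1-Ce^{-y^2/C}. \tag{5.3}$$

Define the signal-to-noise ratio $u_j(t)=A_jH_d^{(\nu)}(0,t)/\sigma_\nu(t)$, which is proportional to $t^{(2d+3)/4}$. The polynomial $H_d$ has nonnegative coefficients, has the parity of $d$ in $x$, and has degree $\ell$ in $t$. Hence
$$A_jH_d^{(\nu)}(x,t)\ge u_j(t)\sigma_\nu(t)\ \text{ for all }x,\qquad A_j|H_d(x,t)|\ge\frac{u_j(t)\sigma_0(t)|x|}{Ct^{1/2}}\ \text{ for }|x|\ge t^{1/2}. \tag{5.4}$$
Replacing $(x,t)$ by $(c^{1/2}x,ct)$ amounts to multiplying the $A_j$ by a common factor, and leaves $p$ unchanged. We may therefore prescribe the value of $u_1(1)$.

LEMMA 5.1. (a) *If $A_j|H_d(x,t)|\le\sigma_0(t)$ for $0\le x\le Lt^{1/2}$, then $P(T\le t)\le Ce^{-L/C}$ with $C$ absolute. Consequently $P(T\le t)\le C\exp\{-u_j(t)^{-1/d}/C\}$, with $C$ depending only on $d$.*

(b) *Almost surely $0<T<\infty$, and some $Y_j(\cdot,T)$ has a double zero.*

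PROOF. (a) Choose an absolute $\Delta$ such that the correlation matrix of $Z(\cdot,t)$ at points spaced $\Delta t^{1/2}$ apart has all its eigenvalues in $[0.9,1.1]$. Take $M\ge L/\Delta$ such points in $[0,Lt^{1/2}]$. The joint density of the standardized values is at most $(11/9)^{M/2}$ times that of $M$ independent $\mathrm N(0,1.1)$ variables. Each sign pattern of $Y_j(\cdot,t)$ at these points therefore has probability at most $\{(11/9)^{1/2}\Phi(1)\}^M<0.94^M$. Only $2M$ patterns have fewer than two sign changes. Any other pattern gives a surplus at $t$ and at nearby times, and so gives $T>t$. The second bound follows because $A_j|H_d(t^{1/2}x,t)|\le Cu_j(t)\sigma_0(t)(1+|x|)^d$.

(b) Part (a) gives $T>0$. By (5.3) and (5.4), for all large $t$ the function $Y_j^{(\nu)}(\cdot,t)$ is positive on $|x|\le t^{1/2}$ and $Y_j(\cdot,t)$ has no zero elsewhere. So $T<\infty$. The same bounds confine the zeros to a compact set when $t$ is near $T$. If all zeros at time $T$ were simple, the numbers of sign changes would be constant near $T$, contrary to its definition. □

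The next lemma extends limit theorems of the kind given in [4, 9] to general $k$, $r$ and $\rho$.

LEMMA 5.2. *Under* (2.1), *$\hat p\to p$ in distribution. Hence $P(p<\alpha)\le\pi_-(\alpha)\le\pi_+(\alpha)\le P(p\le\alpha)$.*

PROOF. Put $\delta=n^{-1/(2r+1)}$, $T_n=\hat h^2/\delta^2$, $D_n(x,t)=\hat f'_{\delta\sqrt t}(x)$ and $N_n(x,t)=\delta^{-d}(D_n-ED_n)(\delta x,t)$. Let $t$ range over a compact interval $\mathcal T\subset(0,\infty)$.

*Step 1: Noise and mean.* Since $n\delta^{2d+3}=1$, every partial derivative of $N_n$ has variance at most $C\sup f$. By Sobolev's inequality, for each $i$ and uniformly in $y$ and $n$,
$$E\sup_{[y,y+1]\times\mathcal T}|N_n^{(i)}|^2\le C. \tag{5.5}$$
The same holds for derivatives in $t$. These bounds give tightness. By Lindeberg's theorem, the processes $N_n(x_j/\delta+x,t)$ then converge jointly to $f(x_j)^{1/2}Z_j(x,t)$, locally uniformly together with their $x$-derivatives.

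Next, writing $h^2=\delta^2t$,
$$ED_n(x,t)=\int_{\mathcal I}f'(y)\phi_{h^2}(x-y)\,dy+f(a+)\phi_{h^2}(x-a)-f(b-)\phi_{h^2}(x-b).$$
If $x_0$ is a stationary point of order $s+1$, Taylor expansion shows that $\delta^{-s}ED_n(x_0+\delta x,t)\to f^{(s+1)}(x_0)H_s(x,t)/s!$ in the same sense.

Call the intervals of radius $L\delta$ about the stationary points *windows*. For large $n$ and $x\in\mathcal I$ outside the windows, $ED_n$ has the sign of $f'$. Its modulus there is at least $C^{-1}$ times the $d$th power of the distance to the nearest stationary point. Put $\lambda_n=\eta\delta(\log n)^{1/2}$. If $\eta=\eta(\mathcal T)$ is small, then $ED_n\ge\delta^{d/2}$ on $[a-\lambda_n,a]$ and $ED_n\le-\delta^{d/2}$ on $[b,b+\lambda_n]$.

Apply Chebyshev's inequality and (5.5) on intervals of length $\delta$, and sum. With probability at least $1-C/L-o(1)$,
$$|D_n-ED_n|\le\tfrac12|ED_n|\quad\text{on }[a-\lambda_n,b+\lambda_n]\text{ outside the windows, for all }t\in\mathcal T. \tag{5.6}$$

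*Step 2: The critical bandwidth.* The function $D_n$ has no zeros outside $\mathcal I$. Consider a window about a point of order $s+1<r$. There $\delta^{-s}D_n$ converges in probability to a nonzero multiple of $H_s$. So with probability tending to 1, $D_n$ has no zero in the window if $s$ is even, and one simple zero if $s$ is odd. In the other windows,
$$Y_{nj}(x,t)\equiv\delta^{-d}f(x_j)^{-1/2}D_n(x_j+\delta x,t)\to Y_j(x,t)$$
jointly in distribution. By (ii), for fixed $t$ the limit has only simple zeros.

Now $f'$ changes sign $2k-1$ times. So, off an event whose probability vanishes as $n\to\infty$ and then $L\to\infty$, we have $T_n>t$ if and only if some $Y_{nj}(\cdot,t)$ has a surplus in $[-L,L]$. The events $\{T_n>t\}$ are nested. Using rational $t$, we deduce that $(T_n,Y_{n1},\ldots,Y_{nJ})\to(T,Y_1,\ldots,Y_J)$ in distribution. In particular $T_n$ lies in a suitable $\mathcal T$ with arbitrarily high probability.

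*Step 3: The resample.* The $p$-value is the conditional probability that the resample estimator with squared bandwidth $\delta^2T_n'$ has more than $k$ modes. Here $T_n'=T_n$, or $T_n'=T_n(1+\hat h^2/\hat\sigma^2)$ if the variance is adjusted, so $T_n'/T_n\to1$ in probability. The derivative of that estimator has conditional mean $D_n(x,T_n+T_n')$. By (5.6), this mean obeys the lower bounds of Step 1, halved.

The argument for (5.5) also gives $\hat f_h-E\hat f_h=O_p(\delta^{d+1/2})$, uniformly on $\mathcal I\times\mathcal T$. Hence the resampling density is bounded by $\sup f+o_p(1)$, and converges to $f(x_j)$ in the window about $x_j$. Thus (5.5), the central limit theorem and (5.6) hold conditionally for the resample, the limiting noise being $\rho^{-1/2}f(x_j)^{1/2}Z_j^*$.

It remains to exclude modes beyond $b+\lambda_n$; the left tail is symmetric. Let $M_i$ count the resampled values exceeding $b+i\hat h$, and let $\mu_i=E(M_i\mid\mathcal X)$. Put $i_0=\lfloor\lambda_n/\hat h\rfloor$ and $\Lambda=e^{i_0-2}$, so that $\log\Lambda\ge(\log n)^{1/2}/C$. Since $\bar\Phi(y-1)\ge e^{y-1}\bar\Phi(y)$ for $y\ge1$, we have $\mu_{i-1}\ge\Lambda\mu_i$ for $i\ge i_0-1$.

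On $[b+i\hat h,b+(i+1)\hat h)$ the resample estimator has negative derivative if $M_i=0$, or if $M_{i-2}-M_{i-1}>KM_i$ for a certain absolute constant $K$. The indices $i\ge i_0$ with $\mu_i\le1/\Lambda$ all have $M_i=0$, except with probability at most $2/\Lambda$. There are $O\{(\log n)^{1/2}\}$ other indices. For each of them, Markov's and Chebyshev's inequalities give $M_i\le\Lambda\mu_i$ and $M_{i-2}-M_{i-1}\ge\Lambda^2\mu_i/4$, except with probability at most $9/\Lambda$. So with probability tending to 1 there are no modes in the tail.

Finally, let $\Psi_L(t,y_1,\ldots,y_J)$ be the probability that some $y_j+\rho^{-1/2}Z_j^*(\cdot,t)$ has a surplus in $[-L,L]$. By (ii), $\Psi_L$ is continuous on $(0,\infty)\times C^1[-L,L]^J$. We have shown that
$$\hat p-\Psi_L\{T_n,Y_{n1}(\cdot,2T_n),\ldots,Y_{nJ}(\cdot,2T_n)\}\to0$$
in probability as $n\to\infty$ and then $L\to\infty$. Since $\Psi_L\{T,Y_1(\cdot,2T),\ldots,Y_J(\cdot,2T)\}\uparrow p$, the lemma follows. □

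Fix $\varepsilon\in(0,1)$. Given a function $y$ and a point $(x,t)$, define $V=(V_0,V_1)$ by
$$V_i=\{y(x+\varepsilon t^{1/2})+(-1)^iy(x-\varepsilon t^{1/2})\}/s_i,$$
where $s_i$ is the standard deviation of the numerator when $y=Z(\cdot,t)$. Note that $s_i/\{2(\varepsilon t^{1/2})^i\sigma_i(t)\}$ does not depend on $t$, and tends to 1 as $\varepsilon\to0$.

LEMMA 5.3. *Let $\nu=1$, and compute $V$ from $y=Y_j(\cdot,2t)$ at any $x$. Then $p_j(t)\ge c_\varepsilon\exp\{-\frac12(\rho^{1/2}|V|+1)^2\}$, where $c_\varepsilon>0$ depends only on $\varepsilon$.*

PROOF. Since $Y_j^*(x,t)\to\pm\infty$ as $x\to\pm\infty$, there is a surplus if $Y_j^*(x-\varepsilon t^{1/2},t)>0>Y_j^*(x+\varepsilon t^{1/2},t)$. This says that a normal vector with mean $\rho^{1/2}V$ and identity covariance lies in an open cone, which has vertex 0 and depends only on $\varepsilon$. Integrate the density over the part of the cone inside the unit disc. □

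5.2. *Proof of Theorems* 2.1 *and* 3.1. We prove that $P(p\le\alpha)$ and $P(p<\alpha)$ equal $\alpha^{\kappa+o(1)}$, where $\kappa=\kappa_r/\rho$. The last assertion of Theorem 3.1 is proved in Section 5.4. Put $z=\{2\log(1/\alpha)\}^{1/2}$.

*Upper bound.* Choose $K$ and $C$ large. By Lemma 5.1(a) and (5.3), off an event of probability $O(\alpha^{\kappa+1})$ we have $T\ge z^{-C}$, and the inequalities in (5.3) hold for each $Z_j$ with $y=Kz$.

Let $(x,T)$ be a double zero of $Y_j$, lying in the cell $(v,w)$. There
$$A_jH_d^{(i)}(x,T)=-Z_j^{(i)}(x,T),\qquad i=0,1. \tag{5.7}$$
By (5.4), $u_j(T)(1+|v|)\le C\{Kz+\log(2+|v|)+|w|\}$. It follows that $|w|\le C\log z$ and $|v|\le z^C$. Only $O(z^C)$ cells are therefore possible, and in each of them $S_{vw}\le2Kz$.

For $i=0,1$ we have $H_d^{(i)}(x,2T)=\theta_iH_d^{(i)}(x,T)$ for some $\theta_i\in[1,2^\ell]$. So (5.7) eliminates the signal:
$$U_i\equiv\frac{Y_j^{(i)}(x,2T)}{\sigma_i(T)}=\frac{Z_j^{(i)}(x,2T)-\theta_iZ_j^{(i)}(x,T)}{\sigma_i(T)}. \tag{5.8}$$

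Fix a small $\eta>0$. If $\nu=0$, a negative value of $Y_j^*$ gives a surplus, and so $p\ge\bar\Phi(\rho^{1/2}|U_0|)$. Hence, for small $\alpha$, $p\le\alpha$ implies $|U_0|\ge(1-\eta)\rho^{-1/2}z$.

If $\nu=1$, then for $|y|\le T^{1/2}$ we have $|H_d''(x+y,2T)|\le CT^{-1/2}H_d'(x,T)$. By (5.7) this gives $|Y_j''(x+y,2T)|\le CKz\sigma_2(T)$. Taylor expansion now shows that the vector $V$ of Lemma 5.3 satisfies $|V-U|\le\frac12\eta z$ if $\varepsilon$ is small enough, where $U=(U_0,U_1)$. So for small $\alpha$, $p\le\alpha$ implies $|U|\ge(1-\eta)\rho^{-1/2}z$.

Regard the right-hand side of (5.8) as a Gaussian process indexed by $\theta_i$ and by the points of a cell. For $\theta\ge1$, the function $\tau^2(\theta,i)$ increases with $\theta$, and $\tau^2(\theta,0)<\tau^2(\theta,1)$. By (5.2), $U_0$ has variance at most $\tau_r^2$ when $\nu=0$. When $\nu=1$ the same is true of $e_0U_0+e_1U_1$ for every unit vector $(e_0,e_1)$, because the two terms are independent. Apply (i) in each possible cell and for each $j$, to obtain
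$$P(p\le\alpha)\le O(\alpha^{\kappa+1})+z^C\alpha^{(1-\eta)^2\kappa+o(1)}.$$
Since $\eta$ is arbitrary, the upper bound follows.

*Lower bound.* Let $A_1$ be the least of the $A_j$, and arrange that $u_1(1)=u$, a large number. Divide all processes by $\sigma_\nu(1)$, keeping their names. Then $Y_j=ug_j+Z_j$, where $g_j$ does not depend on $u$, $g_1^{(\nu)}(0,1)=1$ and $g_j^{(\nu)}(x,t)\ge t^\ell$.

Define
$$\xi=2^\ell Z_1^{(\nu)}(0,1)-Z_1^{(\nu)}(0,2),\qquad c=2^\ell-(2/3)^{\nu+3/2},\qquad \zeta(x,t)=c^{-1}\operatorname{cov}\{\xi,Z_1(x,t)\},$$
and put $\beta=\tau_r^2/c$. Then $\operatorname{var}\xi=\tau_r^2$, $\zeta^{(\nu)}(0,1)=1$ and $2^\ell-\zeta^{(\nu)}(0,2)=\beta$. By (5.1), $\zeta$ is bounded for $t\ge1$ and has the parity of $d$. Also, $\zeta^{(\nu)}(x,t)$ is a positive multiple of
$$\int\omega^{2+2\nu}e^{-t\omega^2/2}\big(2^\ell e^{-\omega^2/2}-e^{-\omega^2}\big)\cos(\omega x)\,d\omega .$$
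Hence $\zeta^{(\nu)}(x,t)\le\zeta^{(\nu)}(0,2)<1$ for all $x$ and all $t\ge2$.

Put $\|Z\|=\sup_{x\in\mathbb R,\,t\ge1}(|Z|+|Z'|)/(1+|x|)$, which is finite almost surely by (5.3). Given $0<\eta<\beta/3$, let $\mathcal E$ be the event that $\|Z_1+(1+\eta)u\zeta\|\le u^{1/2}$ and $\|Z_j\|\le u^{1/2}$ for $j\ge2$. By (iv),
$$P(\mathcal E)\ge\{1-o(1)\}\exp\{-(1+\eta)^2u^2\beta^2/(2\tau_r^2)\}. \tag{5.9}$$

The function $g_1(\cdot,1)-(1+\eta)\zeta(\cdot,1)$ has the parity of $d$, tends to $+\infty$ as $x\to+\infty$, and has $\nu$th derivative $-\eta$ at 0. It therefore has a surplus. So does $Y_1(\cdot,1)$ on $\mathcal E$, when $u$ is large, and then $T>1$.

Fix a large $L$. On $\mathcal E$, for large $u$, all $j$ and all $t\ge1$,
$$Y_j^{(\nu)}(x,2t)\ge(\beta-2\eta)u\quad(|x|\le L),\qquad |Y_j(x,2t)|\ge u|x|/C\quad(|x|\ge L),$$
where $C$ does not depend on $L$. A surplus in $Y_j^*(\cdot,t)$ therefore requires
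$$\sup_{|x|\le L,\,t\ge1}|Z_j^{*(\nu)}|\ge\rho^{1/2}(\beta-2\eta)u\qquad\text{or}\qquad\sup_{|x|\ge L,\,t\ge1}|Z_j^*|/|x|\ge\rho^{1/2}u/C .$$
The two processes have maximal variances 1 and $O(L^{-2})$, respectively. By (i), $p\le\exp\{-\frac12\rho(\beta-3\eta)^2u^2\}$ on $\mathcal E$, provided $L$ and then $u$ are large. Choose $u$ so that this bound equals $\alpha/2$, substitute into (5.9), and let $\eta\to0$. We obtain $P(p<\alpha)\ge\alpha^{\kappa+o(1)}$. □

5.3. *Proof of Theorem* 2.2. Here $\rho=1$ and $Y_j=A_jx+Z_j$. All constants are absolute, including $\varepsilon$, which is taken small enough for the strict numerical inequalities below to apply. We may assume that $\alpha$ is small.

If $p\le\alpha$, then $p_j(T)$ must be small both at the stationary point which produces the double zero and at all the others. We bound these two effects in turn.

*Step 1: The point which produces the double zero.* At a double zero $(x,t)$ of $Y_j$,
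$$Y_j(x+y,2t)=Z_j(x+y,2t)-Z_j(x,t)-yZ_j'(x,t).$$
Let $V^\circ(x,t)$ be the vector $V$ computed from the right-hand side. It is a linear functional of $Z_j$, stationary in $x$. By Lemma 5.3, $p\le\alpha$ forces $|V^\circ|^2>29z^2/30$ at a double zero at time $T$.

As $\varepsilon\to0$, $V^\circ$ converges in mean square to the vector $U$ at (5.8), with $\theta_0=\theta_1=1$. We have $\operatorname{var}U_0=\tau^2(1,0)<0.265$. Given $Z_j'(x,t)=-u\sigma_1$, the variable $U_1$ has mean $\{1-(2/3)^{5/2}\}u$ and variance $2^{-5/2}-(2/3)^5$. These are $0.6371u$ and $0.0451$, to four places.

Put $\chi=Z_j''(x,t)/\sigma_2$. The pair $(\chi,V_0^\circ)$ is independent of $(Z_j',V_1^\circ)$. Since $3\times0.265<1$ and $3\times0.6371^2/(1-3\times0.0451)<1.41$, the formula for exponential moments of a squared normal variable gives
$$E\{\chi^2\exp(3|V^\circ|^2/2)\mid Z_j'=-u\sigma_1\}\le C\exp(1.42u^2/2).$$
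Therefore
$$\Omega(u)\equiv E\{\chi^2I(|V^\circ|^2>29z^2/30)\mid Z_j'=-u\sigma_1\}\le\min\{1,\,C\alpha^{2.9}e^{1.42u^2/2}\}. \tag{5.10}$$

Now apply (iii) to $F=(Y_j,Y_j')$ on the half-plane $t>0$. By the heat equation, $|\det\nabla F|=\frac12(Z_j'')^2$ at a zero of $F$. Integrating over $x$ removes the conditioning on $Z_j=-A_jx$ and contributes a factor $1/A_j$. Write $u=u_j(t)=A_j/\sigma_1(t)$, so that $du=5u\,dt/(4t)$. The expected number of double zeros with time in $dt$ and $|V^\circ|^2>29z^2/30$ is then
$$\frac{\phi(u)\,\sigma_2^2}{2A_j\sigma_1}\,\Omega(u)\,dt=\frac{\phi(u)}{u^2}\,\Omega(u)\,du . \tag{5.11}$$
(With $\Omega$ replaced by 1, this integrates to the expected number of superfluous modes; compare [11].)

*Step 2: The other points.* Fix $t$, put $u=u_j(t)$, and compute $V$ from $Y_j(\cdot,2t)$ at $x=0$. Its components are independent, and $V_0$ is centred. As $\varepsilon\to0$, the mean of $V_1$ divided by $u$ tends to 1, and the variance of $V_1$ tends to $2^{-5/2}$.

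Since $0.15^2\times2^{5/2}<0.13$, the event $\{|V_0|\le1,\ |V_1-0.85u|\le1\}$ has probability at least $C^{-1}e^{-0.13u^2/2}$. Since $0.85^2<0.73$, Lemma 5.3 gives $p_j(t)\ge C^{-1}e^{-0.73u^2/2}$ on this event. Hence
$$E\min\{1,p_j(t)/\alpha\}\ge C^{-1}Q(u),\qquad Q(u)=\min\big(e^{-0.13u^2/2},\ \alpha^{-1}e^{-0.86u^2/2}\big).$$

Put $\psi(u)=c_0\int_u^\infty yQ(y)\,dy$. Then $\psi\le c_0Q/0.13$, so for a small absolute $c_0$ we have $\psi\{u_j(t)\}\le E\min\{1,p_j(t)/\alpha\}\le1$. Define $R(t)=\sum_j\psi\{u_j(t)\}$, a decreasing function. By independence, and since $1-e^{-y}\ge\frac12\min(1,y)$ for $y\ge0$,
$$P\Big\{\sum_{j\ne i}p_j(t)\le2\alpha\Big\}\le e^2\prod_{j\ne i}Ee^{-p_j(t)/\alpha}\le e^{5/2}e^{-R(t)/2}. \tag{5.12}$$

*Step 3: Summation.* Define $t_*$ by $\min_ju_j(t_*)=z^{-3}$. By Lemma 5.1(a), $P(T\le t_*)\le C\alpha^2$. If $p\le\alpha$, then $\sum_jp_j(T)\le-\log(1-\alpha)\le2\alpha$. The double zeros of $Y_i$ are independent of the functions $p_j$ for $j\neq i$. So Lemma 5.1(b), (5.11) and (5.12) give
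$$P(p\le\alpha)\le C\alpha^2+e^{5/2}\sum_i\int_{t>t_*}e^{-R(t)/2}\,\frac{\phi(u_i)\,\Omega(u_i)}{u_i^2}\,du_i(t). \tag{5.13}$$

By (5.10), $\Omega(u)\le C(\alpha^{2.9}e^{1.42u^2/2})^\theta$ for every $\theta\in[0,1]$. Taking $\theta=0.87/1.42$ and $\theta=0.14/1.42$ in turn,
$$\frac{\phi(u)\Omega(u)}{Q(u)}\le\Omega(u)\max\big(e^{-0.87u^2/2},\ \alpha e^{-0.14u^2/2}\big)\le C\alpha^{1.28}.$$
Thus $\phi(u)\Omega(u)/u^2\le-Cz^9\alpha^{1.28}\psi'(u)$ for $u\ge z^{-3}$. The sum in (5.13) is therefore at most
$$Cz^9\alpha^{1.28}\int e^{-R/2}\,(-dR)\le2Cz^9\alpha^{1.28},$$
whatever the values of $J$ and the $A_j$. Hence $P(p\le\alpha)\le C\alpha^{5/4}$. □

5.4. *Proof of Theorems* 2.3 *and* 4.1. Here $J=1$ and $\ell\ge1$, and we drop the subscript $j$. The law of $p$ depends only on $r$ and $\rho$. Given $u>0$, arrange that $u_1(1)=u$, and divide all processes by $\sigma_\nu(1)$. Then $Y^{(\nu)}=ug+Z^{(\nu)}$, where $g(x,t)=H_{2\ell}(x,t)/H_{2\ell}(0,1)$. Expanding the polynomial,
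$$g(x,2)\ge2^\ell(1+\tfrac12\ell x^2),\qquad g(x,1)\le\cosh\{(2\ell)^{1/2}x\}.$$

Choose $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, and define the events
$$\mathcal E_1=\{\theta_1ug(x,2)+\rho^{-1/2}Z^{*(\nu)}(x,1)>0\text{ for all }x\},$$
$$\mathcal E_2=\{\theta_2ug(x,2)+Z^{(\nu)}(x,2)>0\text{ for all }x\}.$$
Suppose both hold, and let $t\ge1$. Convolve the first inequality with $\phi_{t-1}$ and the second with $\phi_{2t-2}$, add them, and use $g(x,t+1)\le g(x,2t)$. This shows that $Y^{*(\nu)}(\cdot,t)$ is positive everywhere, so that $Y^*(\cdot,t)$ has no surplus. The event $\mathcal E_1$ is independent of $Z$, and so $p\le P(\mathcal E_1^c)$ on $\mathcal E_2\cap\{T>1\}$. Therefore
$$P(p<\alpha)\ge P(T>1)-P(\mathcal E_2^c)\qquad\text{whenever }P(\mathcal E_1^c)<\alpha. \tag{5.14}$$

Consider a smooth, centred, stationary Gaussian process with unit variance, whose derivative has variance $\gamma^2$. If it meets the curve $\beta(1+\frac12\ell x^2)$, then either it lies above the curve at 0, or it crosses the curve upwards as $|x|$ increases. By (iii), the probability of this is at most
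$$\bar\Phi(\beta)+2\phi(\beta)\int_0^\infty e^{-\beta^2\ell x^2/2}\,E(\gamma N-\beta\ell x)_+\,dx=G(\beta,\gamma^2/\ell).$$
The equality uses $E(\gamma N-c|N'|)_+=\{(\gamma^2+c^2)^{1/2}-c\}/(2\pi)^{1/2}$, for independent standard normal $N$ and $N'$. Consequently
$$P(\mathcal E_1^c)\le G\Big(\beta_1,\frac{2\nu+3}{2\ell}\Big),\qquad P(\mathcal E_2^c)\le G\Big(\beta_2,\frac{2\nu+3}{4\ell}\Big),$$
where $\beta_1=\rho^{1/2}\theta_12^\ell u$ and $\beta_2=2^{(2\nu+3)/4}\theta_22^\ell u$.

If $\nu=0$, then $P(T>1)\ge P\{Y(0,1)<0\}=\bar\Phi(u)$. If also $\rho=1$, then $u=2^{-\ell}(\beta_1+2^{-3/4}\beta_2)$. So (5.14) gives Theorem 4.1.

For Theorem 2.3, with any fixed $\rho$, take $\theta_1=\theta_2=\frac12$ and $u=2^{-\ell/2}$, and let $r\to\infty$. Then $\beta_1,\beta_2\to\infty$, so $P(\mathcal E_1^c)$ and $P(\mathcal E_2^c)$ tend to 0. The mean of $Y(x,1)$ is at most $u|x|^\nu\cosh\{(2\ell)^{1/2}x\}$ in modulus, and so tends to 0 uniformly on bounded intervals. By Lemma 5.1(a), $P(T>1)\to1$. Result (5.14) now gives $P(p<\alpha)\to1$. □
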